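\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Sieg}{\mathfrak{S}}

\title[Mixed periods by induction]{Mixed periods and Klyachko models for the general linear group by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Offen and Sayag: each discrete automorphic representation of $GL_n(\A)$ has a non zero Whittaker-symplectic period, and each irreducible unitary representation of $GL_n$ over a $p$-adic field has a Klyachko model. No earlier result on symplectic periods or models is assumed. The global proof uses Fourier expansion and Poisson summation. The local proof is purely local and uses an integral over a closed orbit.
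\end{abstract}

\maketitle

\section{Introduction}

A residual automorphic representation of $GL_n$ has no Whittaker period, and many unitary representations of $p$-adic $GL_n$ have no Whittaker model. Offen and Sayag showed in \cite{OS2} that the mixed Whittaker-symplectic functionals of Klyachko \cite{Kl} fill both gaps. The hard part of their theorems is the purely symplectic case, which they take from \cite{O1,O2,OS1}. In this paper we prove both theorems, including that case, by inductions which lower the length of a Speh representation by two.

We first fix notation. Let $F$ be a number field with ad\`ele ring $\A$, or a $p$-adic field. Write $G_n=GL_n$ and $G=G_n$, and let $U_n$ be the upper unitriangular subgroup. Let $w_k\in G_k$ be the antidiagonal permutation matrix and let $Sp(2k)$ be the isometry group of $\epsilon_{2k}=\left(\begin{smallmatrix}&w_k\\-w_k&\end{smallmatrix}\right)$. Put
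\[
U_{r,n-r}=\left\{\begin{pmatrix}u&X\\0&1_{n-r}\end{pmatrix}:u\in U_r\right\},\qquad
H_{r,2k}=U_{r,2k}\rtimes\diag(1_r,Sp(2k)).
\]
Fix a non trivial character $\psi$ of $F\bs\A$, or of $F$ in the local case. The formula $\psi(u_{1,2}+\cdots+u_{r-1,r})$ defines a character $\psi_r$ of both groups. We write $\pi[\alpha]=\abs{\det}^\alpha\pi$ and use $\times$ for normalized parabolic induction.

\subsection{The global case}
Let $F$ be a number field and write $[Y]=Y(F)\bs Y(\A)$. By \cite{MW1}, the discrete spectrum of $G(\A)$ is the multiplicity free sum of the representations $L(\sigma,t)$, where $n=rt$, $\sigma$ is a unitary cuspidal representation of $G_r(\A)$, and $L(\sigma,t)$ is the irreducible quotient of $\sigma[\frac{t-1}2]\times\cdots\times\sigma[\frac{1-t}2]$.

\begin{theorem}\label{global}
Let $\kappa=r[\frac t2]$. The linear form
\[
\phi\mapsto\int_{[H_{n-2\kappa,2\kappa}]}\phi(h)\psi_{n-2\kappa}(h)\,dh
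\]
is not identically zero on $L(\sigma,t)$.
\end{theorem}

As in \cite{OS2}, one integrates first over the compact quotient $[U_{n-2\kappa,2\kappa}]$. We will see that the remaining integral converges absolutely.

For even $t$ the proof follows the computation of the volume of $[Sp(n)]$ by Siegel and Weil \cite{We}, with $\phi$ in place of the constant function. Poisson summation replaces $Sp(n)$ by the stabilizer of a vector. Fourier expansion then leads to the symplectic period on $L(\sigma,t-2)$.

\subsection{The local case}
Let $F$ be a $p$-adic field. Representations are smooth. We call $\pi$ \emph{$(Y,\chi)$-distinguished} if $\Hom_Y(\pi,\chi)\ne0$, and omit $\chi$ when it is trivial.

\begin{theorem}\label{local}
Every irreducible unitary representation of $G(F)$ is $(H_{r,2k},\psi_r)$-distinguished for some decomposition $n=r+2k$.
\end{theorem}

The decomposition is given in Theorem \ref{local precise}, which covers all products of twisted Speh representations, reducible or not.

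\subsection{Some background and a comparison of proofs}
Jacquet and Rallis \cite{JR} treated the symplectic period on $L(\sigma,2)$. Offen \cite{O1,O2} obtained all even $t$ from a formula for periods of truncated Eisenstein series. We use no Eisenstein series, truncation or intertwining periods beyond what is contained in the description of the discrete spectrum. We do not address the factorization and the $L$-value formulas that also appear in \cite{OS2}.

Locally, Heumos and Rallis \cite{HR} used a closed orbit for Speh representations of length two. The general case was deduced in \cite{OS1} from the global theorem. A local proof was later found by Mitra, Offen and Sayag \cite{MOS}. It rests on the meromorphic continuation of open orbit integrals \cite{BD}, the description of the maximal submodule of a ladder standard module \cite{LM}, and a combinatorial analysis of the parabolic orbits on $GL_{2k}/Sp(2k)$. We keep their plan of descending a functional from an induced representation, but need none of these three ingredients. Lemma \ref{singleton} is a special case of their theorem that distinction forces all segments to have even length, with a different proof.

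Other ideas are borrowed as follows. The passage from symplectic to mixed functionals by constant terms and derivatives is that of \cite{OS2}. Expansions like the one in \S\ref{chain} were used to prove vanishing for cuspidal representations in \cite{JR,DP}. The theta integral of \S\ref{proof even} is studied for rapidly decreasing functions by Lu and Xi \cite{LX}. For $t=2$, a local analogue of our identity \eqref{main identity} is due to Lapid and Offen \cite{LO}.

\begin{remark}
Ad\`elic groups carry Tamagawa measures. The notation $A\ll B$ means that $A$ is at most a constant times $B$, and $A\asymp B$ means $A\ll B\ll A$.
\end{remark}

\section{Global mixed periods}

\subsection{Fourier coefficients in the discrete spectrum}
Let $K$ be the standard maximal compact subgroup of $G(\A)$. Automorphic forms are $K$-finite. Let $P$ be the standard parabolic subgroup of type $(r,\dots,r)$, and let $\phi_Q$ denote the constant term along $Q$. We use the following description.
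\begin{itemize}
\item[(MW)] An automorphic form $\phi$ lies in $L(\sigma,t)$ if and only if $\phi_Q$ has zero cuspidal component for every standard $Q\ne P$ and $\phi_P\in\sigma[\frac{1-t}2]\times\cdots\times\sigma[\frac{t-1}2]$.
\end{itemize}
Necessity is in \cite{J,MW1}. Conversely, such a form is square integrable by Langlands' criterion \cite[I.4.11]{MW2}, and its cuspidal support singles out $L(\sigma,t)$ in the discrete spectrum. An automorphic form is determined by its cuspidal components \cite[I.3.7]{MW2}. So for $\phi\in L(\sigma,t)$, the function $\phi_Q$ is zero unless $Q\supset P$, and then it is determined by $\phi_P$. We set $L(\sigma,0)=\cc$ and
\[
\phi^{[k]}(g)=\int_{[U_{k,n-k}]}\phi(ug)\psi_k(u)\,du,\qquad 1\le k\le n.
\]

\begin{lemma}\label{coefficient}
Let $t\ge1$ and $0\ne\phi\in L(\sigma,t)$.
\begin{enumerate}
\item If $k\ne r$ then $\phi^{[k]}=0$.
\item The functions $g\mapsto\abs{\det g}^{\frac{r-1}2}\phi^{[r]}(\diag(g_1,g)c)$, for $g_1\in G_r(\A)$ and $c\in K$, span a non zero finite dimensional subspace of $L(\sigma,t-1)$.
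\end{enumerate}
\end{lemma}

\begin{proof}
For $k<r$ the constant term of type $(k,n-k)$ vanishes. At almost every place, the local component of $L(\sigma,t)$ is the unramified constituent of a product of $r$ characters of $G_t$. By the Leibniz rule (see \S\ref{segments}) its derivatives of order $k>r$ vanish. This gives (1).

Let $Q$ have type $(r,n-r)$. Then $\phi_Q(\diag(g_1,g)c)$ is non zero, is cuspidal in $g_1$, and is a finite sum of products of a function of $c$ with automorphic forms in $g_1$ and in $g$. Its Whittaker coefficient in $g_1$ is $\phi^{[r]}$, which is non zero because cusp forms are generic \cite{Sh}. Taking this coefficient commutes with taking constant terms and cuspidal components in $g$. The exponents in $g$ are $\frac{3-t}2,\dots,\frac{t-1}2$, and the modulus of $Q$ contributes $\abs{\det g}^{-r/2}$. Hence (2) follows from (MW).
\end{proof}

The involution $g^*=w_n\,{}^tg^{-1}w_n$ takes $L(\sigma,t)$ to $L(\tilde\sigma,t)$. So the lemma also holds with the two corners of the matrix interchanged. The main step is the following.

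\begin{theorem}\label{even}
Let $t$ be even and $0\ne\phi\in L(\sigma,t)$. The integral
\[
C_0(g)=\int_{[Sp(n)]}\phi(hg)\,dh
\]
converges absolutely, locally uniformly in $g\in G(\A)$, and is not identically zero.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{global}]
Let $0\ne\phi\in L(\sigma,t)$ and let $p(g)$ be the period of $\phi(\cdot\,g)$. It converges locally uniformly and is not identically zero. For even $t$ this is Theorem \ref{even}. For odd $t$, apply Theorem \ref{even} to the forms in Lemma \ref{coefficient}(2) and use the Iwasawa decomposition. Suppose $p(g)\ne0$. By the Peter-Weyl theorem there is a $K$-finite function $\beta$ with $\int_K\beta(c)p(cg)\,dc\ne0$. This number is the period of the $K$-finite vector $\int_K\beta(c)\phi(\cdot\,cg)\,dc$.
\end{proof}

\subsection{A chain of subgroups}\label{chain}
This subsection applies in the local case as well. Let $n$ be even, $0\le k\le\frac n2$ and $m=n-2k$. Let $S_k\subset L_k$ be the images of $Sp(m)\subset SL_m$ under $g\mapsto\diag(1_k,g,1_k)$. For $m>0$, let $R_k$ be the stabilizer in $S_k$ of the row vector $e=(0,\dots,0,1)\in F^m$. Let $N_k$ be the unipotent radical of the standard parabolic subgroup of type $(1^k,m,1^k)$, with the character
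\[
\chi_k(u)=\psi\Big(\sum_{i=1}^{k-1}(u_{i,i+1}+u_{n-i,n-i+1})\Big).
\]
For $k\ge1$ we have $N_k=N_{k-1}\rtimes V_k$, where $V_k\subset L_{k-1}$ consists of the matrices
\[
\begin{pmatrix}1&x&z\\&1_m&y\\&&1\end{pmatrix}.
\]
Let $u_k(y)$ be the one with $x=0$ and $z=0$. The subgroup $Y_k=V_k\cap S_{k-1}$ is cut out by making $y$ a fixed linear function of $x$. With $N_k'=N_{k-1}Y_k$ we have
\[
N_k=N_k'\rtimes\{u_k(y)\},\qquad R_{k-1}=Y_kS_k,\qquad hu_k(y)h^{-1}=u_k(hy)\quad(h\in S_k).
\]
For a row vector $\xi\in F^m$ define a character of $N_k$ by
\[
\chi_{k,\xi}(u'u_k(y))=\chi_k(u')\psi(\xi y),\qquad u'\in N_k'.
\]
The group $S_k(F)$ permutes these characters through its action on $\xi$. For $m>0$ there are two orbits, represented by $0$ and $e$. Since $u_{k,k+1}+u_{n-k,n-k+1}=0$ on $Y_k$, we then have
\begin{equation}\label{step}
\chi_{k,0}=\chi_k,\qquad \chi_{k,e}=\chi_{k+1}|_{N_k},\qquad N_kR_k=N_{k+1}'S_{k+1}.
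\end{equation}

\subsection{Proof of Theorem \ref{even}}\label{proof even}
We use induction on $t$, the case $t=0$ being trivial. Let $t\ge2$. For $1\le k\le\frac n2$ put
\begin{gather*}
f_{k,\xi}(g)=\int_{[N_k]}\phi(ug)\chi_{k,\xi}(u)\,du,\qquad C_k(g)=\int_{[S_k]}f_{k,0}(hg)\,dh,\\
D_k(g)=\int_{[S_k]}\Big(\int_{[N_k']}\phi(uhg)\chi_k(u)\,du\Big)dh.
\end{gather*}
In particular $D_1$ is the period over $R_0$. The next lemma, proved in \S\ref{convergence}, justifies all the manipulations below. It also shows that the $C_k$ and $D_k$ are continuous.

\begin{lemma}\label{dominated}
Let $\Phi$ be a Schwartz function on $\A^n$ and let $g$ range over a compact set. The functions
\[
\abs{\phi(hg)}\sum_{\xi\in F^n}\abs{\Phi(\xi h)}\ \text{ on }[S_0],\qquad
\sum_{\xi\in F^{n-2k}}\abs{f_{k,\xi}(hg)}\ \text{ on }[S_k]\quad(k\ge1)
\]
have integrable majorants independent of $g$.
\end{lemma}

Recall from \cite{We} that for $m>0$ the map $h\mapsto eh$ identifies $R_k(\A)\bs S_k(\A)$, as a measure space, with a subset of full measure in $\A^m$.

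\emph{Step 1: Fourier expansion.} The inner integral in $D_k(u_k(y)g)$ has the expansion $\sum_\xi\psi(-\xi hy)f_{k,\xi}(hg)$. Moreover $f_{k,e\gamma}(g)=f_{k,e}(\gamma g)$ for $\gamma\in S_k(F)$. Unfolding the sum over $\xi\ne0$ and using \eqref{step}, we obtain
\begin{equation}\label{expansion}
D_k(u_k(y)g)=C_k(g)+\int_{R_k(\A)\bs S_k(\A)}\psi(-ehy)D_{k+1}(hg)\,dh.
\end{equation}
The integral converges absolutely, and it is absent when $k=\frac n2$. Since $f_{k,0}$ contains $\phi^{[k]}$ as an inner integral, $C_k=0$ for $1\le k\le\frac n2$, $k\ne r$. Descending from $k=\frac n2$, we find $D_k=0$ for $k>r$ and $D_r=C_r$.

\emph{Step 2: $D_1\ne0$.} Apply Lemma \ref{coefficient}(2) in one corner and then in the other. For a suitable $g_0$, the function $g\mapsto f_{r,0}(\diag(1_r,g,1_r)g_0)$ is a power of $\abs{\det}$ times a non zero element of $L(\sigma,t-2)$. By induction $D_r=C_r\ne0$. For $k<r$, formula \eqref{expansion} exhibits $y\mapsto D_k(u_k(y)g)$ as the Fourier transform of the integrable function $eh\mapsto D_{k+1}(hg)$. Thus $D_{k+1}\ne0$ implies $D_k\ne0$, and so $D_1\ne0$.

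\emph{Step 3: homogeneity.} For $\lambda\in\A^\times$ let $z_k(\lambda)=\diag(\lambda1_k,1_{n-2k},\lambda^{-1}1_k)$. We claim that
\begin{equation}\label{homogeneous}
D_k(z_k(\lambda)g)=\abs\lambda^{(k-1)(n-k)}D_k(g),\qquad 1\le k\le r.
\end{equation}
The element $z_r(\lambda)$ acts on $\phi_P$ by $\abs\lambda^{r(n-r)-r(t-1)}=\abs\lambda^{(r-1)(n-r)}$. It therefore acts in the same way on the constant term of type $(r,n-2r,r)$, and hence on $C_r$. This is the case $k=r$.

For $k<r$ write $z_k(\lambda)=z_{k+1}(\lambda)b$. Then $b\in S_k(\A)$ and $eb=\lambda e$, so $h\mapsto bh$ is multiplication by $\lambda$ on $\A^{n-2k}$. By \eqref{expansion} with $y=0$, the exponent for $k$ is that for $k+1$ minus $n-2k$. As $k(n-k-1)-(n-2k)=(k-1)(n-k)$, the claim follows.

\emph{Step 4: Poisson summation.} Fix $g$. For a Schwartz function $\Phi$ on $\A^n$, unfolding gives
\[
\int_{[S_0]}\phi(hg)\sum_{\xi\in F^n}\Phi(\xi h)\,dh=\Phi(0)C_0(g)+Z(\Phi),
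\]
where
\[
Z(\Phi)=\int_{R_0(\A)\bs S_0(\A)}\Phi(eh)D_1(hg)\,dh.
\]
By \eqref{homogeneous}, $D_1$ is left invariant under $z_1(\lambda)$, so $Z(\Phi(\lambda\,\cdot))=\abs\lambda^{-n}Z(\Phi)$. Let $\hat\Phi$ be the Fourier transform with respect to $\psi(x\epsilon_n{}^tx')$. By Poisson summation, the left side above is unchanged if $\Phi$ is replaced by $\hat\Phi$. Applying this to $\Phi(\lambda\,\cdot)$ yields
\[
\Phi(0)C_0(g)+\abs\lambda^{-n}Z(\Phi)=\abs\lambda^{-n}\hat\Phi(0)C_0(g)+Z(\hat\Phi).
\]
Comparing coefficients of $\abs\lambda^{-n}$, we get $Z(\Phi)=C_0(g)\int_{\A^n}\Phi$ for every $\Phi$. By continuity of $D_1$,
\begin{equation}\label{main identity}
C_0=D_1.
\end{equation}
Step 2 now shows that $C_0\ne0$. \qed

\subsection{Convergence}\label{convergence}
We begin with some reduction theory. Let $m$ be even and let $\Sieg$ be a Siegel set of $SL_m(\A)$. Each $x\in\Sieg$ is $\diag(a_1,\dots,a_m)$ times an element of a fixed compact set. Here $a_i\in\rr_{>0}\subset\A^\times$, $\abs{a_i}=a_i$, $\prod a_i=1$ and $a_i/a_{i+1}\gg1$. Put
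\[
\Xi(x)=\prod_{i<j}(a_i/a_j)^{1/2},\qquad b_p=a_1\cdots a_p\gg1.
\]
Fix a compact neighborhood $B$ of $0$ in $\A^m$, and for $x\in SL_m(\A)$ let $\theta(x)=\#(F^mx\cap B)$. We need three facts.

(a) A covering argument shows that any translate of a fixed compact set contains $\ll\theta(x)$ points of $F^mx$. Hence $\sum_\xi\abs{\Phi(\xi x)}\ll\theta(x)$ for rapidly decreasing $\Phi$, and $\theta(x\omega)\asymp\theta(x)$ for $\omega$ in a compact set. On $\Sieg$,
\[
\theta(x)\asymp\theta({}^tx^{-1})\asymp\prod_i\max(1,a_i)\asymp\max_pb_p.
\]

(b) For compact $\Omega$ and $x\in\Sieg$, the fibers of $x\Omega\to[SL_m]$ have $\ll\Xi(x)^2$ elements. Indeed, there are $\ll\prod_{i,j}\max(1,a_i/a_j)$ rational matrices $\gamma$ with $x^{-1}\gamma x$ in a given compact set.

(c) Every negative power of $\theta$ is integrable over $a_i/a_{i+1}\gg1$ for the Haar measure of the torus. The modulus of the Borel subgroup is $\Xi^2$ for $SL_m$. For $Sp(m)$ it is $\prod_{i\le m/2}a_i^{m+2-2i}\asymp\Xi\theta$. So $\Xi^2\theta^{-1/2}$ is integrable on $\Sieg$, and $\Xi\theta^{3/4}$ is integrable on a Siegel set of $Sp(m)$.

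\begin{proof}[Proof of Lemma \ref{dominated}]
\emph{The first function.} By (MW), the bound for an automorphic form in terms of its cuspidal exponents \cite[Lemma I.4.1]{MW2} reads as follows. If the coordinates of $\mu\in\rr^n$ sum to zero in each block of $P$, then
\[
\abs{\phi(xg)}\ll\Xi(x)\,(b_rb_{2r}\cdots b_{n-r})^{-1}\prod_ia_i^{\mu_i},\qquad x\in\Sieg.
\]
For $p=jr+i<n$ with $0\le i<r$, we may take the last product to be $b_p^{-1}b_{jr}^{1-i/r}b_{(j+1)r}^{i/r}$. This gives $\abs{\phi(xg)}b_p\ll\Xi(x)$ for all $p$, that is,
\begin{equation}\label{growth}
\abs{\phi(xg)}\theta(x)\ll\Xi(x).
\end{equation}
The first assertion follows from (a) and (c).

\emph{A mean square estimate.} For $1\le k\le\frac n2$ put
\begin{gather*}
\varphi_k(g)=\int_{[N_{k-1}]}\phi(ug)\chi_k(u)\,du,\qquad E_k(g)=\int_{[V_k]}\abs{\varphi_k(vg)}^2dv,\\
T_k(g)=\int_{[L_k]}E_k(xg)\theta(x)^{-1/2}\,dx.
\end{gather*}
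Also put $T_0(g)=\int_{[L_0]}\abs{\phi(xg)}^2\theta(x)^{3/2}dx$. By \eqref{growth} and (c), $T_0$ is locally bounded. We show by induction that each $T_k$ is locally integrable on $G(\A)$.

The group $J_k=V_kL_k$ is the stabilizer in $L_{k-1}$ of the last row vector $e$ and the first column vector $e'$ of the standard basis. The function $\varphi_k$ is left $J_k(F)$-invariant. For $v\in V_k(\A)$ and $x\in L_k(\A)$, counting lattice points block by block with (a) gives $\theta(vx)\ll\theta(x)$, the left side being computed in $L_{k-1}$. Let $\Omega_0$ be a compact neighborhood of $1$ in $L_{k-1}(\A)$. Then
\begin{align*}
\int_{\Omega_0}T_k(xg)\,dx&\ll\int_{J_k(F)\bs J_k(\A)\Omega_0}\abs{\varphi_k(xg)}^2\theta(x)^{-1/2}\,dx\\
&=\int_{[L_{k-1}]}\theta(x)^{-1/2}\sum_\gamma\abs{\varphi_k(\gamma xg)}^2\,dx,
\end{align*}
where $\gamma$ runs over the cosets in $J_k(F)\bs L_{k-1}(F)$ with $\gamma x\in J_k(\A)\Omega_0$.

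Suppose $k=1$, so that $\varphi_1=\phi$. A coset is determined by $e\gamma$ and $\gamma^{-1}e'$, and both $e\gamma x$ and $x^{-1}\gamma^{-1}e'$ lie in fixed compact sets. So the sum is $\ll\abs{\phi(xg)}^2\theta(x)^2$. If $k>1$, the numbers $\varphi_k(\gamma xg)$ are Fourier coefficients of $v\mapsto\varphi_{k-1}(vxg)$ for distinct characters of $[V_{k-1}]$. So the sum is at most $E_{k-1}(xg)$ by Bessel's inequality. In both cases $\int_{\Omega_0}T_k(xg)\,dx\ll T_{k-1}(g)$. Integrating over $g$ in a compact set completes the induction.

Now let $\Omega\subset G(\A)$ be compact, let $\Omega_1$ be a compact neighborhood of $1$ in $L_k(\A)$, and let $h$ lie in a Siegel set of $L_k$. By (b) and the local integrability of $T_k$,
\begin{equation}\label{mean square}
\int_\Omega E_k(h\omega)\,d\omega\ll\int_{\Omega_1^{-1}\Omega}\int_{\Omega_1}E_k(hx\omega)\,dx\,d\omega\ll\Xi(h)^2\theta(h)^{1/2}.
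\end{equation}

\emph{The second function.} By a theorem of Harish-Chandra \cite[Theorem 1]{HC}, $\phi=\int\phi(\cdot\,\omega)\beta(\omega)\,d\omega$ for some $\beta\in C_c^\infty(G(\A))$. Thus, for $h\in S_k(\A)$,
\[
f_{k,\xi}(hg)=\int_{G(\A)}f_{k,\xi}(h\omega)\beta(g^{-1}\omega)\,d\omega.
\]
We have $f_{k,\xi}(hu_k(y)\omega)=\psi(-\xi hy)f_{k,\xi}(h\omega)$. Integrating first over $y$ produces the Fourier transform of $y\mapsto\beta(g^{-1}u_k(y)\omega)$ at $\xi h$. Hence
\[
\abs{f_{k,\xi}(hg)}\le\Psi(\xi h)\int_\Omega\abs{f_{k,\xi}(h\omega)}\,d\omega
\]
for a compact set $\Omega$ and a rapidly decreasing function $\Psi$ on $\A^{n-2k}$, both independent of $g$. Bessel's inequality gives $\sum_\xi\abs{f_{k,\xi}}^2\le E_k$. By Cauchy-Schwarz, (a) and \eqref{mean square},
\[
\sum_\xi\abs{f_{k,\xi}(hg)}\ll\Xi(h)\theta(h)^{3/4}
\]
on a Siegel set of $S_k$. This is integrable by (c).
\end{proof}

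\section{Local mixed models}

From now on $F$ is a $p$-adic field with ring of integers $\mathcal O$, and groups are identified with their $F$-points.

\subsection{Segments and derivatives}\label{segments}
A segment is a set $\{\rho,\rho[1],\dots,\rho[l-1]\}$ with $\rho$ irreducible cuspidal, and $l$ is its length. By \cite{Z}, the irreducible representations are the $\langle\mm\rangle$, for multisets $\mm$ of segments. The representation $\langle\mm\rangle$ embeds in a product of cuspidal representations which lists the segments of $\mm$ one after another, each in increasing order. If $\mm$ and $\nn$ meet no common line $\rho[\mathbb Z]$, then $\langle\mm\rangle\times\langle\nn\rangle=\langle\mm+\nn\rangle$.

The left derivative ${}^{(k)}\pi$ is the representation of $G_{n-k}$ on the $(U_{k,n-k},\psi_k)$-coinvariants of $\pi$, with the usual normalizing twist. The right derivative $\pi^{(k)}$ is defined in the same way from the opposite corner. It makes sense for representations of the mirabolic subgroup $P_n$, the stabilizer of the row vector $e\in F^n$. The involution $g\mapsto g^*$ interchanges the two derivatives and takes each irreducible representation to its contragredient \cite{GK}. We use the following facts from \cite[\S\S3--4]{BZ} and \cite[Theorem 8.1]{Z}.
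\begin{itemize}
\item[(D1)] Derivatives are exact, and ${}^{(k)}(\pi_1\times\pi_2)$ is glued from the representations ${}^{(i)}\pi_1\times{}^{(k-i)}\pi_2$ (the Leibniz rule).
\item[(D2)] The highest non zero right and left derivatives of $\langle\mm\rangle$ are $\langle\mm^-\rangle$ and $\langle{}^-\mm\rangle$. They are obtained by deleting the last, respectively the first, element of each segment.
\item[(D3)] If $\pi^{(d)}$ is the highest derivative of $\pi$ and $d\geq 1$, then $\pi$ has a $P_n$-submodule $V$ with $V^{(d)}=\pi^{(d)}$ and $V^{(k)}=0$ for $1\le k\le n$, $k\ne d$.
\end{itemize}

\begin{lemma}\label{singleton}
If $\pi=\langle\mm\rangle$ is $Sp(n)$-distinguished, then $\mm$ has no segment of length one.
\end{lemma}

\begin{proof}
Let $\ell\ne0$ be an invariant form, and let $d$ and $V$ be as in (D3). As $Sp(n)$ is transitive on non zero vectors, $G=Sp(n)P_n$. If $\ell$ vanished on $V$, it would vanish on the $G$-span of $V$, which is $\pi$. Hence $V$ is distinguished by $R_0=N_1'S_1$.

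Suppose that $V$ is $(N_k'S_k,\chi_k)$-distinguished and $k<\frac n2$. The two orbits in \S\ref{chain} give the standard exact sequence of coinvariants (see \cite[\S3]{DP})
\[
0\to\ind_{R_k}^{S_k}V_{N_k,\chi_{k,e}}\to V_{N_k',\chi_k}\to V_{N_k,\chi_k}\to0.
\]
The groups $R_k$ and $S_k$ are unimodular. By Frobenius reciprocity and \eqref{step}, $V$ is distinguished either by $(N_kS_k,\chi_k)$ or by $(N_{k+1}'S_{k+1},\chi_{k+1})$. Since $N_{n/2}'=N_{n/2}$, the first alternative holds for some $k\le\frac n2$. Then ${}^{(k)}(V^{(k)})\ne0$. This forces $k=d$ and ${}^{(d)}\langle\mm^-\rangle\ne0$. By (D2), if $\mm$ had a segment of length one, the highest left derivative of $\langle\mm^-\rangle$ would have order less than $d$.
\end{proof}

\subsection{Speh representations}
Let $\delta$ be an irreducible square integrable representation of $G_d$. The Speh representation $U(\delta,t)$ is the unique irreducible subrepresentation of $\delta[\frac{1-t}2]\times\cdots\times\delta[\frac{t-1}2]$. It is also the Langlands quotient of the product in the reverse order, and it occurs there with multiplicity one. We let $U(\delta,0)$ be the trivial representation of $G_0$.

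There are a cuspidal $\rho$ and an integer $a$ such that the cuspidal Jacquet module of $\delta$ is $\rho[\frac{a-1}2]\otimes\cdots\otimes\rho[\frac{1-a}2]$ \cite[\S9]{Z}. Label the relevant twists of $\rho$ by consecutive integers. Then \cite[Theorem A.10]{T}
\begin{equation}\label{speh}
U(\delta,t)=\langle[1,t],[2,t+1],\dots,[a,a+t-1]\rangle.
\end{equation}
By (D2), its highest left derivative has order $d$ and equals $U(\delta,t-1)[\frac12]$. For $t\ge2$ put
\[
\Sigma=\delta[\tfrac{t-1}2]\times U(\delta,t-1)[-\tfrac12].
\]
This is a quotient of the standard module of $U(\delta,t)$, so it maps onto $U(\delta,t)$. Let $\Sigma_0$ be the kernel.

\begin{lemma}\label{kernel}
If $\langle\nn\rangle$ is a constituent of $\Sigma_0$, then $\nn$ has a segment of length one.
\end{lemma}

\begin{proof}
Suppose that it has none. The top point $a+t-1$ of the support then survives in ${}^-\nn$. This point lies neither in the support of the second factor of $\Sigma$, nor in that of a left derivative of positive order of the first. By (D1), the highest left derivative of $\langle\nn\rangle$ arises by differentiating the second factor only. Its order is therefore at most $d$, so $\nn$ has at most $a$ segments.

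The terms of the cuspidal Jacquet module of $\Sigma$ are shuffles of $t$ decreasing sequences. They contain no increasing sequence longer than $t$, so each segment of $\nn$ has length at most $t$. The support has $at$ points, counted with multiplicity, so all lengths equal $t$. A multiset of segments of equal length is determined by its support. Thus $\langle\nn\rangle=U(\delta,t)$, contradicting multiplicity one.
\end{proof}

\subsection{Symplectic models}
Let $\Pi_\alpha$ be a product of irreducible representations, each twisted by an affine function of a point $\alpha$ in a complex affine space $A$. We realize all $\Pi_\alpha$ on one space by restricting functions to $G_n(\mathcal O)$. A \emph{family} for $(Y,\chi)$ is a collection of forms $\ell_\alpha\in\Hom_Y(\Pi_\alpha,\chi)$, not all zero, such that $\alpha\mapsto\ell_\alpha(v)$ is holomorphic on $A$ for each $v$. We say that a property holds for \emph{generic} $\alpha$ if it holds off countably many hyperplanes. Two standard operations will be used.

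\begin{itemize}
\item[(F1)] \emph{A family on $A$ yields one on every affine subspace of $A$, including every point.} It is enough to treat a hyperplane $z=0$. Divide by the largest power of $z$ that divides all the functions $\ell_\alpha(v)$, and restrict. Equivariance persists because $\Pi_\alpha(h)v$ is holomorphic with values in a finite dimensional space.
\item[(F2)] \emph{The existence of a family is unaffected by interchanging two adjacent factors whose relative twist is not constant on $A$.} The standard intertwining operator is a rational function of the unramified character, and is bijective for generic $\alpha$ \cite[\S IV]{Wa}. Clear its denominator and compose.
\end{itemize}

\begin{proposition}\label{family}
If $t_1,\dots,t_q$ are even, then
\[
\Pi_\alpha=U(\delta_1,t_1)[\alpha_1]\times\cdots\times U(\delta_q,t_q)[\alpha_q],\qquad\alpha\in\cc^q,
\]
admits a family of $Sp(n)$-invariant forms.
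\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Discard the factors with $t_i=0$. Write $\Pi_\alpha=\tau\times U(\delta,t)[z]$ with $z=\alpha_q$ and $\delta$ a representation of $G_d$. Set
\[
\delta'=\delta[z+\tfrac{t-3}2],\qquad\tau'=\tau\times U(\delta,t-2)[z-1],\qquad W=\tau\times U(\delta,t-1)[z-\tfrac12].
\]
The description of $U(\delta,t-1)$ as a subrepresentation gives $W\subset\tau'\times\delta'$. Evaluation at the identity is a non zero map $W\to\tau'\otimes\delta'$. It is onto for generic $\alpha$, since the target is then irreducible.

By induction $\tau'$ has a family $\ell_\alpha'$. By \cite{GK}, $\delta'\otimes\delta'$ has a non zero form, independent of $z$, that is invariant under the pairs $(g,g^*)$. Combining it with $\ell'_\alpha$ and evaluation, we obtain holomorphically varying forms $\lambda_\alpha$ on $\delta'[1]\otimes W$, not all zero.

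Let $Q$ be the parabolic subgroup of type $(d,n-d)$. The group $Q\cap Sp(n)$ is parabolic in $Sp(n)$. Its Levi elements are $\diag(g,h,g^*)$ and its modulus is $\abs{\det g}^{n-d+1}$. For $f\in\delta'[1]\times W$, the function $\lambda_\alpha\circ f$ transforms under $Q\cap Sp(n)$ by exactly this character: normalized induction from type $(d,n-2d,d)$ contributes $\abs{\det g}^{n-d}$, and the twist $[1]$ contributes $\abs{\det g}$. Hence
\[
f\mapsto\int_{Sp(n,\mathcal O)}\lambda_\alpha(f(c))\,dc
\]
is $Sp(n)$-invariant. It is a finite sum, so it is holomorphic in $\alpha$. It is non zero whenever $\lambda_\alpha\ne0$, because the $Sp(n)$-orbit of the base point in $Q\bs G$ is closed, and sections over a closed subset extend.

Since $\delta'[1]=\delta[z+\frac{t-1}2]$, moving this factor past $\tau$ by (F2) gives a family $\ell_\alpha$ on $\tau\times\Sigma[z]$. For generic $\alpha$ the factors of $\tau$ and $\Sigma[z]$ lie on distinct lines. By Lemma \ref{kernel}, each constituent of $\tau\times\Sigma_0[z]$ then has a segment of length one. By Lemma \ref{singleton}, $\ell_\alpha$ vanishes on $\tau\times\Sigma_0[z]$. By continuity this holds for all $\alpha$, so the family descends to $\Pi_\alpha$.
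\end{proof}

\subsection{Klyachko models}
We can now prove the precise form of the local theorem.

\begin{theorem}\label{local precise}
For $1\le i\le q$, let $\delta_i$ be an irreducible square integrable representation of $G_{d_i}$, let $t_i\ge0$ and let $\alpha_i\in\cc$. Put $n=\sum d_it_i$, $k=\sum d_i[\frac{t_i}2]$ and $r=n-2k$. Then
\[
U(\delta_1,t_1)[\alpha_1]\times\cdots\times U(\delta_q,t_q)[\alpha_q]
\]
is $(H_{r,2k},\psi_r)$-distinguished.
\end{theorem}

\begin{proof}
Fix the $\alpha_i$ with $t_i$ odd and let the others vary. Let $\pi_o$ and $\pi_e$ be the products of the factors with odd and with even $t_i$. By (F1) and (F2), it suffices to find a family for $(H_{r,2k},\psi_r)$ on $\pi_o\times\pi_e$.

Note that $r$ is the sum of the $d_i$ with $t_i$ odd. By (D1) and \eqref{speh}, ${}^{(r)}\pi_o$ is the product of the corresponding representations $U(\delta_i,t_i-1)[\alpha_i+\frac12]$. Let $\mathfrak p:\pi_o\to{}^{(r)}\pi_o$ be the projection. For $f\in\pi_o\times\pi_e$ put
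\[
f'(g)=(\mathfrak p\otimes1)f(\diag(1_r,g)),\qquad g\in G_{2k}.
\]
Then $f'\in({}^{(r)}\pi_o)[c_1]\times\pi_e[c_2]$, where the constants $c_1,c_2$ come from modulus characters. The map $f\mapsto f'$ is $G_{2k}$-equivariant and transforms by $\psi_r$ under $U_{r,2k}$. It is independent of the parameters in our realization. It is onto, since it is restriction to a closed orbit followed by a surjection on the fibers. Its target is a product of twisted Speh representations of even length. By Proposition \ref{family} and (F1), the target has a family of $Sp(2k)$-invariant forms. Composing with $f\mapsto f'$ gives the required family.
\end{proof}

By Tadi\'c's classification \cite[Theorem D]{T}, every irreducible unitary representation of $G$ is a product as in Theorem \ref{local precise}, with $\alpha_i$ real and $\abs{\alpha_i}<\frac12$. Theorem \ref{local} follows.

\begin{thebibliography}{MOS}

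\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[BD]{BD} P. Blanc and P. Delorme, \emph{Vecteurs distributions $H$-invariants de repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$}, Ann. Inst. Fourier 58 (2008).

\bibitem[DP]{DP} S. Dijols and D. Prasad, \emph{Symplectic models for unitary groups}, arXiv:1611.01621.

\bibitem[GK]{GK} I. M. Gelfand and D. A. Kazhdan, \emph{Representations of the group $GL(n,K)$ where $K$ is a local field}, in Lie groups and their representations, Halsted, 1975.

\bibitem[HC]{HC} Harish-Chandra, \emph{Discrete series for semisimple Lie groups II}, Acta Math. 116 (1966).

\bibitem[HR]{HR} M. Heumos and S. Rallis, \emph{Symplectic-Whittaker models for $GL_n$}, Pacific J. Math. 146 (1990).

\bibitem[J]{J} H. Jacquet, \emph{On the residual spectrum of $GL(n)$}, Lecture Notes in Math. 1041, Springer, 1984.

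\bibitem[JR]{JR} H. Jacquet and S. Rallis, \emph{Symplectic periods}, J. Reine Angew. Math. 423 (1992).

\bibitem[Kl]{Kl} A. A. Klyachko, \emph{Models for complex representations of groups $GL(n,q)$}, Mat. Sb. 120 (1983).

\bibitem[LM]{LM} E. Lapid and A. M\'inguez, \emph{On a determinantal formula of Tadi\'c}, Amer. J. Math. 136 (2014).

\bibitem[LO]{LO} E. Lapid and O. Offen, \emph{Explicit Plancherel formula for the space of symplectic forms}, arXiv:1909.11971.

\bibitem[LX]{LX} W. Lu and G. Xi, \emph{Periods detecting Eisenstein series and sums of $L$-values I}, arXiv:2510.12446.

\bibitem[MOS]{MOS} A. Mitra, O. Offen and E. Sayag, \emph{Klyachko models for ladder representations}, Doc. Math. 22 (2017).

\bibitem[MW1]{MW1} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem[MW2]{MW2} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

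\bibitem[O1]{O1} O. Offen, \emph{On symplectic periods of the discrete spectrum of $GL_{2n}$}, Israel J. Math. 154 (2006).

\bibitem[O2]{O2} O. Offen, \emph{Residual spectrum of $GL_{2n}$ distinguished by the symplectic group}, Duke Math. J. 134 (2006).

\bibitem[OS1]{OS1} O. Offen and E. Sayag, \emph{On unitary representations of $GL_{2n}$ distinguished by the symplectic group}, J. Number Theory 125 (2007).

\bibitem[OS2]{OS2} O. Offen and E. Sayag, \emph{Global mixed periods and local Klyachko models for the general linear group}, Int. Math. Res. Not. (2008), arXiv:0710.3492.

\bibitem[Sh]{Sh} J. A. Shalika, \emph{The multiplicity one theorem for $GL_n$}, Ann. of Math. 100 (1974).

\bibitem[T]{T} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

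\bibitem[We]{We} A. Weil, \emph{Adeles and algebraic groups}, Birkh\"auser, 1982.

\bibitem[Z]{Z} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{thebibliography}

\end{document}
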